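\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wn}[2]{\|#1\|_{(#2)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\title{On the linear stability of the elapsed-time model with delay:\\
a short proof through weighted $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the elapsed-time model a neural network is represented by an age-structured
equation, the age of a neuron being the time since it last fired. C\'aceres,
Ca\~nizo and Torres showed that, when spikes are transmitted with a discrete
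delay, the linear stability of an equilibrium is governed by the zeros of a
characteristic function. We give a short, self-contained proof of this theorem
and of the stability criterion derived from it. Laplace inversion, residues and
contour estimates are replaced by Plancherel's identity and a Neumann series.
We also prove the theorem in a borderline case which belongs to its statement
but is not reached by the original argument. An example shows that this case
occurs and that exponential stability is lost in it.
\end{abstract}

\section{Introduction}

Large networks of spiking neurons are often described by a partial differential
equation for the distribution of a single variable, such as the membrane
potential or the time since the last spike; see \cite{CR} for a survey. The
second choice leads to the elapsed-time model of Pakdaman, Perthame and Salort
\cite{PPS1}. With a transmission delay $d$ it reads
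\begin{equation}\label{model}
\begin{cases}
\partial_t n+\partial_a n+S(a,r(t-d))\,n=0 & t,a>0,\\
n(t,0)=r(t)=\int_0^\infty S(a,r(t-d))\,n(t,a)\,da & t>0,
\end{cases}
\end{equation}
with $n(0,\cdot)$ and $r|_{[-d,0]}$ prescribed. Here $n(t,\cdot)$ is the
probability density of the ages, $r$ is the activity of the network and $S$ is
the firing coefficient. Our standing hypothesis is
\begin{equation}\label{HS}\tag{HS}
\begin{gathered}
S \text{ is a bounded Borel function, Lipschitz in $r$ uniformly in $a$,}\\
S(a,r)\ge s_0\one_{\{a>\sigma\}}\quad\text{for some } s_0,\sigma>0 .
\end{gathered}
\end{equation}
It covers the bounded Lipschitz coefficients of \cite{CCT}, as well as those
with an absolute refractory period.

Relaxation to equilibrium under weak nonlinearities has been obtained by entropy
methods \cite{PPS1,PPS2}, by spectral analysis \cite{MW}, by Doeblin's argument
\cite{CY} and, for a discrete delay, by comparison principles \cite{CCT0}.
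Without any smallness assumption, C\'aceres, Ca\~nizo and Torres \cite{CCT}
related the linear stability of an equilibrium to the zeros of a holomorphic
function, adapting a method of \cite{CCR}. Their result is the subject of this
article. A criterion of the same kind for integrate-and-fire neurons is due to
Cormier \cite{Cormier}.

The steady states $(n^*,r^*)$ of \eqref{model} are given by
\begin{equation}\label{steady}
n^*(a)=r^*e^{-\int_0^aS(s,r^*)\,ds},\qquad r^*I(r^*)=1,\qquad
I(r):=\int_0^\infty e^{-\int_0^aS(s,r)\,ds}\,da .
\end{equation}
We fix one of them and assume, as is needed to linearize, that
$\partial_rS(a,r^*)$ exists for almost every $a$. We write $S_*:=S(\cdot,r^*)$
and $\langle S_*,\nu\rangle:=\int S_*\,d\nu$. Freezing the activity at $r^*$
gives the linear equation
\[
\partial_t\nu=L\nu:=-\partial_a\nu-S_*\nu+\langle S_*,\nu\rangle\,\delta_0 ,
\]
whose solutions define a positive, mass-preserving semigroup $e^{tL}$ on the
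finite measures on $[0,\infty)$. Let $\X$ be the space of finite signed measures
of total mass zero. The following fact is well known, and we include its proof.

\begin{thm}[Spectral gap]\label{gap}
Under \eqref{HS} there are $C,\mu>0$ such that
$\|e^{tL}\nu\|_{TV}\le Ce^{-\mu t}\|\nu\|_{TV}$ for all $\nu\in\X$ and $t\ge0$.
\end{thm}

\subsection{Main results}

Following \cite{CCT}, we set
\[
A^*:=\int_0^\infty\partial_rS(a,r^*)n^*(a)\,da,\qquad
G:=A^*\delta_0-\partial_rS(\cdot,r^*)n^*\in\X,\qquad
h_0(t):=\langle S_*,e^{tL}G\rangle ,
\]
and, with $\widehat f(z):=\int_0^\infty e^{-zt}f(t)\,dt$,
\[
\Phi_d(z):=1-e^{-zd}\bigl(\widehat{h_0}(z)+A^*\bigr).
\]
To first order, the perturbations $\phi$ of $n^*$ and $u$ of $r^*$ satisfy
\[
\partial_t\phi+\partial_a\phi+S_*\phi+\partial_rS(a,r^*)n^*u(t-d)=0,\qquad
\phi(t,0)=u(t)=\langle S_*,\phi(t)\rangle+A^*u(t-d).
\]
The evolution of $\phi$ can be written as $\partial_t\phi=L\phi+u(t-d)G$. As in
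\cite{CCT}, we use the integrated form
\begin{align}
\phi(t)&=e^{tL}\phi^0+\int_0^te^{(t-s)L}G\;u(s-d)\,ds,\label{lin1}\\
u(t)&=\langle S_*,\phi(t)\rangle+A^*u(t-d)\label{lin2}
\end{align}
for $t>0$, where $\phi^0\in\X$ and $u=u^0$ on $[-d,0]$ is a bounded Borel
function. Integrals of measures are taken setwise. Throughout the article,
\emph{either $d>0$, or $d=0$ and $A^*\ne1$}. We measure the state by
\[
E(t):=\|\phi(t)\|_{TV}+\|u\|_{L^2(t-d,t)} .
\]
The equilibrium is \emph{linearly unstable} if $E$ is unbounded along some
solution. It is \emph{linearly asymptotically stable} if there is a constant $C$
such that every solution satisfies $E(t)\le CE(0)$ and $E(t)\to0$. By the
\emph{critical case} we mean $d>0$ and $|A^*|=1$.

We prove the following forms of Theorems 2 and 3 of \cite{CCT}.

\begin{thm}\label{main}
Under \eqref{HS}, the integral $\widehat{h_0}(z)$ converges absolutely on a
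half-plane $\Re z\ge-\alpha_0$ with $\alpha_0>0$, and:
\begin{enumerate}
\item If $\Phi_d(z)=0$ for some $z$ with $\Re z>0$, the equilibrium is linearly
unstable.
\item If $\Phi_d$ has no zero with $\Re z\ge0$, the equilibrium is linearly
asymptotically stable. Outside the critical case there are moreover $C,\beta>0$
such that every solution satisfies
\begin{equation}\label{expdecay}
\|\phi(t)\|_{TV}+|u(t)|\le
Ce^{-\beta t}\bigl(\|\phi^0\|_{TV}+\|u^0\|_\infty\bigr)\qquad\forall t>0 .
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[Stability criterion]\label{criterion}
Under \eqref{HS}, the equilibrium is
\begin{enumerate}
\item linearly unstable for every $d>0$, if $(1/I)'(r^*)>1$;
\item linearly asymptotically stable for every $d\ge0$, if
$|A^*|+\|h_0\|_{L^1}<1$;
\item linearly unstable for every $d>0$, if $|A^*|>1$;
\item linearly asymptotically stable for all small $d>0$, if $|A^*|<1$ and it is
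so for $d=0$.
\end{enumerate}
\end{thm}

Three observations relate these statements to the original ones.
\begin{enumerate}
\item The stability proof in \cite{CCT} establishes exponential decay of $\phi$
and $u$, for histories $u^0$ of bounded variation. We obtain this decay in
\eqref{expdecay} for all bounded histories.
\item That proof moves a contour to a line $\Re z=\alpha$ with
$d^{-1}\ln|A^*|<\alpha<0$, so it does not apply in the critical case, which the
statement nevertheless includes. Subsection \ref{example} shows that point 2 of
Theorem \ref{main} is not vacuous there, that \eqref{expdecay} fails, and that
$u(t)$ need not even tend to zero. This is why $E$ measures the history of the
activity in $L^2$.
\item If $d=0$ and $A^*=1$, then \eqref{lin2} degenerates into the constraint
$\langle S_*,\phi\rangle=0$. Nothing is lost by excluding this: \cite{CCT} poses
the delayed model with $d>0$ and uses $d=0$ only when $A^*\neq1$.
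\end{enumerate}

The simplification comes from asking only for a weighted $L^2$ bound on $u$,
which Duhamel's formula then turns into pointwise decay. The proof in \cite{CCT}
goes through an asymptotic expansion of $u$. It requires bounded variation of
the kernel and the source, Laplace inversion, estimates of residues, and a
splitting of $\widehat u$ combined with the Hausdorff--Young inequality. We do
not need this expansion and do not reprove it. The other standard route is the
Paley--Wiener theorem on resolvents of Volterra kernels \cite{GLS}, used for
neuron models in \cite{CTV}, which rests on Wiener's lemma and does not apply in
the critical case. We use neither. Their place is taken by the short argument of
Subsection \ref{weighted}.

The ideas we combine have earlier sources. The reduction to a Volterra equation
is that of \cite{CCT}. Estimating such an equation by Plancherel's identity is
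familiar from Landau damping \cite{MV}, and our $L^2$ bound could also be deduced
from the Paley--Wiener description of $H^2$ \cite[Theorem 19.2]{Rudin}. We obtain
it instead by the method of continuity of elliptic theory
\cite[Theorem 5.2]{GT}, with the exponential weight as parameter. In the critical
case we adapt a device from Hilbert space semigroups, where boundedness and
stability are deduced from square means \cite{vC,Gomilko,SF,Tomilov}. The
analogous critical case for neutral differential equations has been treated with
Riesz bases \cite{RSR} and with energy methods \cite{JL}.

Section \ref{sec:linear} contains the proof of Theorem \ref{gap}. In Section
\ref{sec:stab} we derive Theorems \ref{main} and \ref{criterion} from an estimate
for a Volterra equation, and we give the example. That estimate is proved in
Section \ref{sec:volterra}, whose second part is needed only in the critical
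case. Section \ref{sec:concl} collects some final comments. Constants denoted by
$C$ may depend on $S$, $r^*$ and $d$, but not on time or on the data.

\section{The linear equation with frozen activity}\label{sec:linear}

Integration along characteristics gives
\begin{equation}\label{char}
e^{tL}\nu=\nu_t+j(t-a)\,e^{-\int_0^aS_*}\,\one_{\{a<t\}}\,da,\qquad
j(t):=\langle S_*,e^{tL}\nu\rangle ,
\end{equation}
where $\nu_t$ is the measure $e^{-\int_a^{a+t}S_*}\,\nu(da)$ translated by $t$.
We use Doeblin's argument, as in \cite{Gabriel,CY}.

\begin{proof}[Proof of Theorem \ref{gap}]
Let $M:=\sup S_*$ and let $\nu$ be a probability measure. For $t>\sigma$ the
measure $\nu_t$ is carried by $(\sigma,\infty)$ and has mass at least $e^{-Mt}$,
so $j(t)\ge s_0e^{-Mt}$. By \eqref{char},
\[
e^{2\sigma L}\nu\ge s_0e^{-2M\sigma}\one_{(0,\sigma)}\,da .
\]
The right-hand side does not depend on $\nu$ and has mass
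$\theta:=\sigma s_0e^{-2M\sigma}\in(0,1)$. If now $\nu\in\X$, its positive and
negative parts have equal mass, so their common lower bound cancels and
$\|e^{2\sigma L}\nu\|_{TV}\le(1-\theta)\|\nu\|_{TV}$. Since $e^{tL}$ is a
contraction preserving $\X$, iteration gives the result.
\end{proof}

In particular $|h_0(t)|\le Ce^{-\mu t}$, and $\Phi_d$ is holomorphic for
$\Re z>-\mu$. The first assertion of Theorem \ref{main} therefore holds with
$\alpha_0:=\mu/2$, a value we keep from now on. We also have the
Riemann--Lebesgue property
\begin{equation}\label{RL}
\widehat{h_0}(z)\to0\qquad\text{as }|z|\to\infty\text{ with }\Re z\ge-\alpha_0 .
\end{equation}
Indeed, $e^{\alpha_0t}h_0$ is an $L^1$ limit of step functions, whose transforms
are $O(1/|z|)$ on $\Re z\ge0$.

\section{Linear stability of the equilibria}\label{sec:stab}

\subsection{Exponential solutions and zeros of the characteristic function}

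\begin{lem}\label{eigen}
If $\Phi_d(z)=0$ and $\Re z>-\mu$, then \eqref{lin1}--\eqref{lin2} has a complex
solution $(\phi,u)=(e^{zt}\psi,e^{zt})$, where $\psi\neq0$ has total mass zero.
\end{lem}

\begin{proof}
By Theorem \ref{gap} we can define
$\psi:=e^{-zd}\int_0^\infty e^{-zs}e^{sL}G\,ds$. Then
\[
e^{zt}\psi=\int_{-\infty}^te^{(t-s)L}G\;e^{z(s-d)}\,ds,
\]
and splitting the integral at $s=0$ gives \eqref{lin1}. Equation \eqref{lin2}
holds because $\langle S_*,\psi\rangle+A^*e^{-zd}=1-\Phi_d(z)=1$. Finally,
$(z-L)\psi=e^{-zd}G$ in the sense of distributions. Thus $\psi=0$ would force
$G=0$, hence $A^*=0$, $h_0=0$ and $\Phi_d\equiv1$.
\end{proof}

The next two lemmas use only that $\Phi_d(z)$ is close to $1-A^*e^{-zd}$ for
large $|z|$.

\begin{lem}\label{high}
Let $d>0$, $\Re z_n\ge0$, $|z_n|\to\infty$ and $A^*e^{-z_nd}\to1$. Then
$\Phi_d(z_n+w)\to1-e^{-wd}$ locally uniformly for $\Re w>-\alpha_0$, and for
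large $n$ there are zeros $\zeta_n$ of $\Phi_d$ with $\zeta_n-z_n\to0$. In
particular, if $|A^*|\ge1$, then $\Phi_d$ has zeros whose real parts tend to
$d^{-1}\ln|A^*|$.
\end{lem}

\begin{proof}
The convergence follows from \eqref{RL}. The limit vanishes at $w=0$, so
Hurwitz's theorem provides $\zeta_n$. For the last assertion take
$z_n=(\log A^*+2\pi in)/d$, with any complex logarithm.
\end{proof}

\begin{lem}\label{lower}
Suppose that $\Phi_d$ has no zero with $\Re z\ge0$. Then $|A^*|\le1$ if $d>0$,
and $\inf_{\Re z\ge\gamma}|\Phi_d(z)|>0$ for every $\gamma>0$. Outside the
critical case this infimum is also positive for all $\gamma<0$ close enough to
$0$.
\end{lem}

\begin{proof}
The first claim follows from Lemma \ref{high}. Take $\gamma\ge-\alpha_0$, with
$|A^*|e^{-\gamma d}<1$ if $d>0$. This allows every $\gamma>0$ and, outside the
critical case, some $\gamma<0$. On $\Re z\ge\gamma$ the function $1-A^*e^{-zd}$
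is bounded away from zero. By \eqref{RL}, so is $\Phi_d$ outside a compact set.
Hence $\Phi_d$ has finitely many zeros in this half-plane, all with negative real
part. If $\gamma<0$, we increase it, keeping it negative, until none is left.
\end{proof}

\subsection{Reduction to a Volterra equation with delay}

Functions on $(0,\infty)$ are extended by zero to negative times. Consider the
measure
\[
k:=A^*\delta_d+h_0(t-d)\one_{\{t>d\}}\,dt,\qquad\text{for which}\qquad
1-\widehat k=\Phi_d,\qquad\int e^{\alpha_0t}\,|k|(dt)<\infty .
\]
For each $f\in L^2_{\rm loc}[0,\infty)$ the equation
\begin{equation}\label{volterra}
v=f+k*v
\end{equation}
has a unique solution in $L^2_{\rm loc}[0,\infty)$, which we denote by $Rf$. For
$d>0$ it is computed successively on intervals of length $d$. For $d=0$, division
by $1-A^*$ gives a Volterra equation of the second kind with bounded kernel.

Inserting \eqref{lin1} into \eqref{lin2}, we find that $u|_{(0,\infty)}=Rg$ with
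\[
g(t):=\langle S_*,e^{tL}\phi^0\rangle
+\int_0^{\min(t,d)}h_0(t-s)u^0(s-d)\,ds+A^*u^0(t-d)\one_{\{t\le d\}} .
\]
We use the weighted norms $\wn{f}{\alpha}:=\|e^{-\alpha t}f\|_{L^2(0,\infty)}$,
which are nonincreasing in $\alpha$. The first two terms of $g$ are bounded by
$Ce^{-\mu t}E(0)$ and the third is supported in $[0,d]$. Therefore
\begin{equation}\label{gbound}
\wn{g}{-\alpha_0}\le CE(0).
\end{equation}
Theorem \ref{gap} and \eqref{lin1} also give
\begin{equation}\label{phibound}
\|\phi(t)\|_{TV}\le Ce^{-\mu t}\|\phi^0\|_{TV}
+C\int_0^te^{-\mu(t-s)}|u(s-d)|\,ds .
\end{equation}
It remains to estimate $Rg$. This is done by the next theorem, proved in Section
\ref{sec:volterra}.

\begin{thm}\label{volt}
Let $\wn{f}{-\alpha_0}<\infty$.
\begin{enumerate}
\item If $\gamma\ge-\alpha_0$ and $m:=\inf_{\Re z\ge\gamma}|\Phi_d(z)|>0$, then
$\wn{Rf}{\gamma}\le m^{-1}\wn{f}{\gamma}$.
\item In the critical case, if $\Phi_d$ has no zero with $\Re z\ge0$, then
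$\|Rf\|_{L^2(T-d,T)}$ is at most $C\wn{f}{-\alpha_0}$ for all $T>0$, and tends to
$0$ as $T\to\infty$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Point 1.} The real and imaginary parts of the solution in Lemma
\ref{eigen} are real solutions, and $\|\phi(t)\|_{TV}$ is unbounded for at least
one of them.

\textbf{Point 2, outside the critical case.} By Lemma \ref{lower} we can choose
$\beta\in(0,\alpha_0]$ such that $\inf_{\Re z\ge-\beta}|\Phi_d|>0$ and, if $d>0$,
$q:=|A^*|e^{\beta d}<1$. Point 1 of Theorem \ref{volt} and \eqref{gbound} give
\[
\|e^{\beta t}u\|_{L^2(-d,\infty)}\le CE(0).
\]
Since $\beta<\mu$, the Cauchy--Schwarz inequality in \eqref{phibound} yields
$\|\phi(t)\|_{TV}\le Ce^{-\beta t}E(0)$. Hence $E(t)\le Ce^{-\beta t}E(0)$.

For $d=0$, \eqref{expdecay} follows from $u=\langle S_*,\phi\rangle/(1-A^*)$. For
$d>0$, equation \eqref{lin2} shows that $U(t):=e^{\beta t}|u(t)|$ satisfies
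$U(t)\le qU(t-d)+CE(0)$. Iterating, we get
$U\le\|u^0\|_\infty+CE(0)/(1-q)$, and \eqref{expdecay} follows again.

\textbf{Point 2, in the critical case.} By point 2 of Theorem \ref{volt} and
\eqref{gbound}, $y(t):=\|u\|_{L^2(t-d,t)}$ is at most $CE(0)$ and tends to $0$.
Cutting the integral in \eqref{phibound} into intervals of length $d$, we bound
it by $C\sum_{0\le j<t/d}e^{-\mu(t-jd)}y(jd)$. This sum is also at most $CE(0)$
and tends to $0$.
\end{proof}

For the criterion we need one identity from \cite{CCT}. We obtain it by
differentiating the stationary equation, with no need to compute the resolvent of
$L$.

\begin{lem}\label{slope}
$\widehat{h_0}(0)+A^*=(1/I)'(r^*)$.
\end{lem}

\begin{proof}
The densities $n_\rho(a):=I(\rho)^{-1}e^{-\int_0^aS(s,\rho)ds}$ have mass one and
satisfy
\[
\partial_an_\rho+S(a,\rho)n_\rho=0,\qquad
n_\rho(0)=\int_0^\infty S(a,\rho)n_\rho\,da=\frac1{I(\rho)} .
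\]
By \eqref{HS} and dominated convergence we may differentiate at $\rho=r^*$. The
derivative $\chi\in\X$ of $n_\rho$ satisfies
\[
\partial_a\chi+S_*\chi=-\partial_rS(a,r^*)n^*,\qquad
\chi(0)=\langle S_*,\chi\rangle+A^*=(1/I)'(r^*).
\]
Thus $L\chi+G=0$, so $\chi=e^{tL}\chi+\int_0^te^{sL}G\,ds$. Letting $t\to\infty$
gives $\langle S_*,\chi\rangle=\widehat{h_0}(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
In each case we locate the zeros of $\Phi_d$ and apply Theorem \ref{main}.

\textbf{Point 1.} On $[0,\infty)$ the function $\Phi_d$ is real and tends to $1$
at infinity, while $\Phi_d(0)<0$ by Lemma \ref{slope}. It therefore has a
positive zero.

\textbf{Point 2.} For $\Re z\ge0$ we have
$|\Phi_d(z)|\ge1-|A^*|-\|h_0\|_{L^1}>0$.

\textbf{Point 3.} Lemma \ref{high} provides zeros with positive real part.

\textbf{Point 4.} By Lemma \ref{eigen}, asymptotic stability for $d=0$ implies
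that $\Phi_0$ has no zero with $\Re z\ge0$. By \eqref{RL} there is $\rho$ such
that $|\widehat{h_0}(z)|+|A^*|<1$ when $\Re z\ge0$ and $|z|\ge\rho$. No $\Phi_d$
vanishes there, whatever the value of $d$. On the remaining half-disc,
$\Phi_d\to\Phi_0$ uniformly as $d\to0$, so $\Phi_d$ has no zero there either when
$d$ is small.
\end{proof}

\subsection{Application: a stable equilibrium in the critical case}
\label{example}

Let $\varepsilon=\pm1$ and $S(a,r)=\kappa(r)\,a/(1+a)$, where $\kappa$ is smooth,
Lipschitz and bounded between two positive constants, with $\kappa(1/2)=1$ and
$\kappa'(1/2)=2\varepsilon$. Then \eqref{HS} holds, and $r^*=1/2$,
$n^*=\frac12(1+a)e^{-a}$ is a steady state with
\[
A^*=\varepsilon,\qquad G=\varepsilon(\delta_0-ae^{-a}\,da).
\]
Put $c:=\int_0^\infty a^2e^{-a}(1+a)^{-1}da\in(0,1)$. Integrating $S_*$ against
\eqref{char} with $\nu=G$, we get
\[
h_0-(te^{-t})*h_0=e^{-t}\int\frac{a+t}{1+a}\,G(da)=\varepsilon c\,(t-1)e^{-t}.
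\]
Hence $\widehat{h_0}(z)=-\varepsilon c/(z+2)$ and
\[
\Phi_d(z)=1-\varepsilon e^{-zd}\,\frac{z+2-c}{z+2}.
\]
Since $|z+2-c|<|z+2|$ for $\Re z\ge0$, Theorem \ref{main} shows that this
equilibrium is linearly asymptotically stable for every $d>0$.

On the other hand, \eqref{expdecay} always fails in the critical case. Take
$\phi^0=0$ and a continuous history with $u^0(-d)=0$ and $u^0(0)=1$. The function
\[
u(t)-A^*u(t-d)=\int_0^th_0(t-s)u(s-d)\,ds
\]
is continuous for $t>0$ and tends to $0$ as $t\to0$. So $u$ has a jump $-1$ at
time $0$ and, by induction, a jump $-(A^*)^j$ at time $jd$. Consequently
$\limsup_{t\to\infty}|u(t)|\ge1/2$. There is no uniform exponential rate for $E$
either, by Lemmas \ref{eigen} and \ref{high}.

\section{Asymptotic behavior of the Volterra equation}\label{sec:volterra}

\subsection{The weighted estimate}\label{weighted}

\begin{proof}[Proof of point 1 of Theorem \ref{volt}]
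For $\alpha\ge\gamma$ define an operator on $L^2(0,\infty)$ by
\[
T_\alpha w:=w-(e^{-\alpha t}k)*w .
\]
Convolution with a finite measure has norm at most its total variation. By
dominated convergence, $T_\alpha$ is therefore continuous in $\alpha$ for the
operator norm, and tends to $(1-k(\{0\}))\,\mathrm{Id}$ as $\alpha\to\infty$. As
$k(\{0\})\ne1$, it is invertible for large $\alpha$.

On the Fourier side $T_\alpha$ is multiplication by $\Phi_d(\alpha+i\omega)$, so
Plancherel's identity gives
\[
\|T_\alpha w\|_{L^2}\ge m\|w\|_{L^2}\qquad\forall\alpha\ge\gamma .
\]
Thus, whenever $T_\alpha$ is invertible, $\|T_\alpha^{-1}\|\le1/m$, and a Neumann
series inverts every $T_{\alpha'}$ with $\|T_{\alpha'}-T_\alpha\|<m$. By uniform
continuity on compact intervals, finitely many such steps lead from a large
$\alpha$ down to $\gamma$. The function
$e^{\gamma t}T_\gamma^{-1}(e^{-\gamma t}f)$ solves \eqref{volterra}, so it equals
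$Rf$, and the estimate follows.
\end{proof}

This completes the proof of Theorem \ref{main} outside the critical case, and
with it the proof of Theorem \ref{criterion}.

\subsection{The critical case}

Assume now that $d>0$, $|A^*|=1$ and $\Phi_d$ has no zero with $\Re z\ge0$. Let
$\wn{f}{-\alpha_0}<\infty$. By Lemma \ref{lower} and point 1, $\wn{Rf}{\alpha}$ is
finite for every $\alpha>0$, and therefore $\widehat{Rf}=\widehat f/\Phi_d$ for
$\Re z>0$. We need to control these norms as $\alpha\to0$. For $j\in\Z$ and
$0<\alpha\le1$ set
\[
J_j:=\Bigl[\frac{j\pi}d,\frac{(j+1)\pi}d\Bigr],\qquad
Q_j(\alpha):=\alpha\int_{J_j}\frac{d\omega}{|\Phi_d(\alpha+i\omega)|^2}.
\]

\begin{lem}\label{window}
$Q_j(\alpha)$ is bounded uniformly in $j\in\Z$ and $\alpha\in(0,1]$.
\end{lem}

\begin{proof}
Suppose that $Q_{j_n}(\alpha_n)\to\infty$. Then there are points
$z_n\in\alpha_n+iJ_{j_n}$ with $\Phi_d(z_n)\to0$. As $\Phi_d$ has no zero in the
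closed right half-plane, $|z_n|\to\infty$, and \eqref{RL} gives
$A^*e^{-z_nd}\to1$. With the zeros $\zeta_n$ of Lemma \ref{high},
\[
\frac{\Phi_d(z_n+w)}{z_n+w-\zeta_n}\longrightarrow\frac{1-e^{-wd}}{w}
\]
locally uniformly for $\Re w>-\alpha_0$ (near $w=0$ by the maximum principle).
The limit does not vanish on the segment $i[-\pi/d,\pi/d]$. So there is $c_0>0$
such that $|\Phi_d(z)|\ge c_0|z-\zeta_n|$ on $\alpha_n+iJ_{j_n}$ for large $n$.
Since $\Re\zeta_n<0$,
\[
Q_{j_n}(\alpha_n)\le\frac{\alpha_n}{c_0^2}\int_\R
\frac{d\omega}{|\alpha_n+i\omega-\zeta_n|^2}
=\frac{\pi\alpha_n}{c_0^2(\alpha_n-\Re\zeta_n)}\le\frac\pi{c_0^2},
\]
which is a contradiction.
\end{proof}

\begin{lem}\label{abel}
For $0<\alpha\le1$ we have $\sqrt\alpha\,\wn{Rf}{\alpha}\le C\wn{f}{-\alpha_0}$.
Moreover $\sqrt\alpha\,\wn{Rf}{\alpha}\to0$ as $\alpha\to0$.
\end{lem}

\begin{proof}
Let $M_j$ be the maximum of $|\widehat f|^2$ on the rectangle $[0,1]+iJ_j$. Since
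$\widehat f$ is holomorphic for $\Re z>-\alpha_0$, the mean value inequality on
discs of radius $\alpha_0$ bounds $M_j$ by $(\pi\alpha_0^2)^{-1}$ times the
integral of $|\widehat f|^2$ over the $\alpha_0$-neighborhood of that rectangle.
These neighborhoods have bounded overlap, so by Plancherel's identity
\[
\sum_{j\in\Z}M_j\le C\int_{-\alpha_0}^{1+\alpha_0}\int_\R
|\widehat f(x+i\omega)|^2\,d\omega\,dx\le C\wn{f}{-\alpha_0}^2 .
\]
Plancherel's identity also gives
$2\pi\alpha\wn{Rf}{\alpha}^2\le\sum_jM_jQ_j(\alpha)$, and the bound follows from
Lemma \ref{window}. For fixed $j$ we have $Q_j(\alpha)=O(\alpha)$, because
$\Phi_d$ has no zero on the rectangle. The limit follows by dominated
convergence.
\end{proof}

\begin{proof}[Proof of point 2 of Theorem \ref{volt}]
Let $v=Rf$. Multiplying \eqref{volterra} by $t$ gives $tv=tf+(tk)*v+k*(tv)$, that
is,
\[
tv=Rw,\qquad w:=tf+(tk)*v .
\]
Since $t\le Ce^{\alpha_0t}$ and $tk$ is a finite measure,
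$\wn{w}{\alpha}\le C(\wn{f}{-\alpha_0}+\wn{v}{\alpha})$ for $0<\alpha\le1$.

Let $p\in L^2(0,d)$ have norm one. The continuous functions $p*Rw$ and $(Rp)*w$
coincide, since both solve \eqref{volterra} with source $p*w$. For
$T\ge T_0:=\max(1,2d)$ and $\alpha=1/T$, the Cauchy--Schwarz inequality and Lemma
\ref{abel} applied to $p$ yield
\[
\Bigl|\int_{T-d}^Tp(T-t)\,t\,v(t)\,dt\Bigr|=|((Rp)*w)(T)|
\le e^{\alpha T}\wn{Rp}{\alpha}\wn{w}{\alpha}\le C\sqrt T\,\wn{w}{1/T}.
\]
Taking the supremum over $p$, and using $t\ge T/2$ on $(T-d,T)$, we obtain
\[
\|v\|_{L^2(T-d,T)}\le\frac C{\sqrt T}\bigl(\wn{f}{-\alpha_0}+\wn{v}{1/T}\bigr).
\]
By Lemma \ref{abel}, the right-hand side is at most $C\wn{f}{-\alpha_0}$ and
tends to $0$ as $T\to\infty$. For $T\le T_0$ it suffices to note that
$\|v\|_{L^2(0,T_0)}\le e^{T_0}\wn{v}{1}\le C\wn{f}{-\alpha_0}$.
\end{proof}

\section{Conclusions and perspectives}\label{sec:concl}

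Theorem \ref{main} and Lemma \ref{eigen} together show that an equilibrium is
linearly asymptotically stable if and only if $\Phi_d$ has no zero in the closed
right half-plane. In that event the convergence is exponential precisely outside
the critical case. The proof uses no regularity of $S$ with respect to the age.
Subsection \ref{weighted} uses only the lower bound on $\Phi_d$, the exponential
moment of $k$ and the condition $k(\{0\})\ne1$, so it applies equally to kernels
with several delays or with an exponentially decaying distributed delay.

All the statements above concern the linearized equation. The passage to
nonlinear stability, raised in \cite{CCT}, is not addressed here. The persistent
jumps found in Subsection \ref{example} suggest that in the critical case the
answer may depend on the norm chosen for the activity.

\end{document}
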